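\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Reciprocity and Poisson Brackets]{Poisson Brackets of Orthogonal Polynomials from a Reciprocity Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Cantero--Simon formulas for the Poisson brackets of orthogonal
polynomials, on both the line and the circle, from one elementary symmetry of a
two-form attached to a pair of polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The solution of the Toda lattice by Flaschka \cite{Fla} and Moser \cite{Mos} takes
place on a phase space of Jacobi matrices. Let $J$ be symmetric and tridiagonal,
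with real diagonal entries $b_1,\dots,b_n$ and off-diagonal entries
$a_1,\dots,a_{n-1}>0$. The Poisson structure is
\begin{equation}\label{toda}
\{b_k,a_k\}=-\tfrac14a_k,\qquad \{b_{k+1},a_k\}=\tfrac14a_k,
\end{equation}
all other pairs of entries commuting. The monic orthogonal polynomials on the real
line (OPRL) of the first and second kind, $P_k$ and $Q_k$, solve
\begin{equation}\label{three}
u_{k+1}=(x-b_{k+1})u_k-a_k^2u_{k-1}
\end{equation}
with $P_0=1$, $P_1=x-b_1$ and $Q_0=0$, $Q_1=1$. Cantero and Simon \cite{CS} proved
that
\begin{gather}
\{P_n(x),P_n(y)\}=\{P_{n-1}(x),P_{n-1}(y)\}=\{Q_n(x),Q_n(y)\}=0,\label{R0}\\
2\{P_n(x),P_{n-1}(y)\}=\frac{P_n(x)P_{n-1}(y)-P_n(y)P_{n-1}(x)}{x-y}
 -P_{n-1}(x)P_{n-1}(y),\label{R1}\\
2\{P_n(x),Q_n(y)\}=Q_n(x)Q_n(y)-\frac{P_n(x)Q_n(y)-P_n(y)Q_n(x)}{x-y}.\label{R2}
\end{gather}

For orthogonal polynomials on the unit circle (OPUC), the parameters are
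$\alpha_0,\dots,\alpha_{n-2}$ in the open unit disk $\mathbb D$. With
$\rho_k^2=1-|\alpha_k|^2$, they carry the Ablowitz--Ladik bracket, brought into
this subject by Nenciu and Simon (see \cite[Section~11.11]{OPUC}):
\begin{equation}\label{AL}
\{\alpha_j,\alpha_k\}=0,\qquad \{\alpha_j,\bar\alpha_k\}=-i\rho_j^2\delta_{jk}.
\end{equation}
The monic polynomials $\Phi_k$ and their reverses
$\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$ are given by
\begin{equation}\label{szego}
\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad
\Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k,\qquad \Phi_0=\Phi_0^*=1.
\end{equation}
Changing the sign of every $\alpha_j$ gives $\Psi_k$ and $\Psi_k^*$. For a constant
$\beta$ with $|\beta|=1$, the letters $P_n,Q_n$ now denote the paraorthogonal
polynomials
\begin{equation}\label{para}
P_n=z\Phi_{n-1}-\bar\beta\Phi_{n-1}^*,\qquad Q_n=z\Psi_{n-1}+\bar\beta\Psi_{n-1}^*.
\end{equation}
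The second half of the main result of \cite{CS} is
\begin{align}
\{P_n(z),P_n(w)\}&=\{Q_n(z),Q_n(w)\}=0,\label{C0}\\
-2i\,\{P_n(z),Q_n(w)\}&=Q_n(z)Q_n(w)-P_n(z)P_n(w)\notag\\
&\qquad-\frac{z+w}{z-w}\bigl(P_n(z)Q_n(w)-P_n(w)Q_n(z)\bigr).\label{C1}
\end{align}
In either setting, appending further parameters changes neither these polynomials
nor their brackets, so the formulas also cover systems of any size $N\ge n$.

The proof in \cite{CS} carries the identities through a simultaneous induction,
expanding brackets by the Leibniz rule. For OPUC it first requires a coefficient
stripping formula and a change of basis. Nenciu \cite{Nen} also uses induction to
find all brackets among $\Phi_k,\Psi_k,\Phi_k^*,\Psi_k^*$. The other established
route uses $r$-matrices: see Sklyanin \cite{Skl} for a concise account of the Toda
case, and Kulish \cite{Kul} and Gekhtman--Nenciu \cite{GN} for the
Ablowitz--Ladik case. In its shortest form, one must find a suitably normalized
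one-step transfer matrix and an $r$-matrix for each of the two cases, verify a
$4\times4$ identity between them, extend it to products, and undo the
normalization. Closely related brackets on rational functions are studied in
\cite{FG,Van}.

We avoid these calculations by working with the symplectic form. On the line, put
\[
[f,g]=\sum_{f(x_j)=0}dx_j\wedge d\log g(x_j).
\]
This two-form depends only on $g$ modulo $f$. It is symmetric in monic $f$ and
$g$, simply because $du\wedge d\log u=0$. Like a resultant, it can therefore be
evaluated by the Euclidean algorithm, which here is \eqref{three}:
\[
[P_{k+1},P_k]=[P_k,P_{k+1}]=[P_k,a_k^2]+[P_k,P_{k-1}].
\]
Each step splits off one term of the symplectic form. Hence the zeros of $P_n$ and
the logarithms of the values of $P_{n-1}$ there provide canonical coordinates, and
the brackets follow by interpolation. On the circle one only replaces $dx$ by
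$dz/2z$. The formulas need not be known in advance, and no bracket is ever
expanded along a recursion.

Several ingredients are old. On the line, $[f,g]$ is the form of Atiyah and Hitchin
\cite{AH}. The resulting coordinates go back to Moser \cite{Mos}, and to
Killip--Nenciu \cite{KN} for the circle. Krichever--Vaninsky \cite{KV} obtain
canonical Toda coordinates directly from the two-form, by a residue calculation with
eigenfunctions on a spectral curve. Closest to our argument is an observation of
Grigoryev--Tsiganov \cite{GT}. Starting from the polynomial brackets, they note
that the zeros of either $P_n$ or $P_{n-1}$, paired with the values of the other,
give canonical variables, and that this links chains of consecutive lengths. The use
of the recursion imitates Schur's evaluation of resultants of orthogonal
polynomials \cite[Section~6.71]{Sze}. What we add is that the symmetry of $[f,g]$,
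proved directly, suffices for the whole theorem in both settings.

Section~\ref{s2} contains two general lemmas. They are applied to OPRL in
Section~\ref{s3} and to OPUC in Section~\ref{s4}; these proofs use no result from
the works just cited. Section~\ref{s5} records the brackets of the spectral data,
which are obtained along the way.

\section{A Reciprocity Law for Pairs of Polynomials}\label{s2}

This section treats the line and the circle together. Set
\[
t(x)=x,\quad \tau(x)=1\quad\text{(line)},\qquad\qquad
t(x)=\tfrac12\log x,\quad \tau(x)=2x\quad\text{(circle)},
\]
so that $dx=\tau\,dt$. Our polynomials have fixed degrees, and their coefficients
are smooth complex functions on a manifold $M$. All arguments are local on $M$,
and any branches of the logarithms may be used.

Call $f$ \emph{regular} if its zeros $x_j$ are simple and, in the circle case,
nonzero. If $f$ is regular and has no zero in common with $g$, then $x_j$ and
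$\log g(x_j)$ are smooth local functions on $M$, and we define the two-form
\begin{equation}\label{def}
[f,g]=\sum_j dt(x_j)\wedge d\log g(x_j).
\end{equation}
Plainly $[f,g]$ \emph{depends only on $g$ modulo $f$}, and
\begin{equation}\label{rules}
[f,gh]=[f,g]+[f,h],\qquad [f,c]=d\Bigl(\sum_jt(x_j)\Bigr)\wedge d\log c
\end{equation}
for a nonvanishing function $c$ on $M$. In the circle case we also have $[f,x]=0$.

\begin{lemma}[Reciprocity]\label{L1}
Let $f$ and $g$ be regular with no common zero, and let $f$ be monic. Suppose $g$
is monic \textup{(}line\textup{)} or $g(0)=1$ \textup{(}circle\textup{)}. Then
$[f,g]=[g,f]$.
\end{lemma}

\begin{remark}
This is an elementary relative of Weil reciprocity. On the circle it amounts to the
Steinberg relation $d\log u\wedge d\log(1-u)=0$.
\end{remark}

\begin{proof}
Let $y_k$ be the zeros of $g$, and put $u_{jk}=x_j-y_k$ (line) or
$u_{jk}=1-x_j/y_k$ (circle). Then $g(x_j)=\prod_ku_{jk}$. Also
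$f(y_k)=\prod_ju_{jk}$ up to a sign or a power of $y_k$, which contributes nothing
when wedged with $dt(y_k)$. Thus
\[
[f,g]-[g,f]=\sum_{j,k}d\bigl(t(x_j)-t(y_k)\bigr)\wedge d\log u_{jk}.
\]
Every term vanishes, because $u_{jk}$ is a holomorphic function of $t(x_j)-t(y_k)$.
\end{proof}

Now let $M$ have dimension $2n-2$ and symplectic form $\omega$. Recall that for
complex functions $q_j,p_j$, $1\le j\le n-1$,
\begin{equation}\label{darboux}
\omega=\sum_jdq_j\wedge dp_j\iff
\{q_j,q_k\}=\{p_j,p_k\}=0,\quad \{q_j,p_k\}=\delta_{jk}.
\end{equation}
This is linear algebra: either side forces the $dq_j,dp_j$ to be a basis of the
complexified cotangent space, and in any basis the matrix of the bracket is minus
the inverse of the matrix of $\omega$.

\begin{lemma}\label{L2}
Let $P$ be monic and regular, with zeros $x_1,\dots,x_n$, and let
$\omega=\kappa[P,Q]$ for a constant $\kappa$. Put
\[
t_j=t(x_j),\qquad \mu_j=\frac{Q(x_j)}{\tau(x_j)P'(x_j)},
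\]
and suppose that $\sum_jt_j$ is constant and $\sum_j\mu_j=1$. Then
\begin{equation}\label{fund}
\{t_j,t_k\}=0,\qquad \kappa\{t_j,\mu_k\}=(\delta_{jk}-\mu_j)\mu_k.
\end{equation}
Moreover, $\{P(x),P(y)\}=0$ and
\begin{equation}\label{grid}
\kappa\{P(x),Q(y)\}\big|_{x=x_j,\,y=x_k}
=Q(x_j)Q(x_k)-\delta_{jk}\,\tau(x_j)P'(x_j)Q(x_j),
\end{equation}
where the bracket is taken at fixed $x,y$ before the substitution.
\end{lemma}

\begin{proof}
Let $s_j=\log Q(x_j)$. Since $\sum_jdt_j=0$, we have
$\omega=\kappa\sum_{j<n}dt_j\wedge d(s_j-s_n)$. By \eqref{darboux} all the $t_j$
commute, so $\{P(x),P(y)\}=0$, and
\begin{equation}\label{diff}
\kappa\{t_j,s_k-s_l\}=\delta_{jk}-\delta_{jl}\qquad(1\le k,l\le n)
\end{equation}
for $j<n$. This extends to $j=n$, because both sides sum to zero over $j$.

As $t_j$ commutes with every zero, $\{t_j,\mu_l\}=\mu_l\{t_j,s_l\}$. Hence
$\sum_l\mu_l\{t_j,s_l\}=\{t_j,1\}=0$. Multiplying \eqref{diff} by $\mu_l$ and
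summing over $l$ gives $\kappa\{t_j,s_k\}=\delta_{jk}-\mu_j$, and so \eqref{fund}.

Finally, the differential of $P(x)=\prod_l(x-x_l)$ becomes
$-\tau(x_j)P'(x_j)\,dt_j$ at $x=x_j$. Since $\{t_j,x_k\}=0$, the left side of
\eqref{grid} is
\[
-\tau(x_j)P'(x_j)\,\kappa\{t_j,Q(x_k)\}
=-\tau(x_j)P'(x_j)Q(x_k)(\delta_{jk}-\mu_j),
\]
which equals the right side.
\end{proof}

\section{The Symplectic Form and Poisson Brackets for OPRL}\label{s3}

Here we prove \eqref{R0}--\eqref{R2}, using the line case of Section~\ref{s2}. Let
$B_k=b_1+\dots+b_k$. By \eqref{toda},
$\{B_k,\log a_l^2\}=-\frac12\delta_{kl}$. In particular $B_n$ commutes with
everything, so we may work on an arbitrary level set $M$ of $B_n$. There
\begin{equation}\label{omR}
\omega=-2\sum_{k=1}^{n-1}dB_k\wedge d\log a_k^2.
\end{equation}

The polynomial $P_k$ is the characteristic polynomial of the upper left $k\times k$
block of $J$, so its zeros add up to $B_k$. They are simple, since the block is
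symmetric and an eigenvector is determined by its first component. The Wronskian
identity for \eqref{three},
\begin{equation}\label{WR}
Q_kP_{k-1}-P_kQ_{k-1}=a_1^2\cdots a_{k-1}^2,
\end{equation}
shows that $P_k$ shares no zero with $P_{k-1}$ or with $Q_k$.

\begin{proposition}\label{PR}
For OPRL, $\omega=-2[P_n,P_{n-1}]=2[P_n,Q_n]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L1}, \eqref{three} and \eqref{rules},
\[
[P_{k+1},P_k]=[P_k,P_{k+1}]=[P_k,-a_k^2P_{k-1}]
=dB_k\wedge d\log a_k^2+[P_k,P_{k-1}].
\]
Since $[P_1,P_0]=0$, summing over $k$ gives the first equality. The second follows
from \eqref{WR} and $dB_n=0$:
\[
[P_n,Q_n]+[P_n,P_{n-1}]=[P_n,a_1^2\cdots a_{n-1}^2]=0.\qedhere
\]
\end{proof}

\begin{theorem}[Cantero--Simon]\label{TR}
The OPRL satisfy \eqref{R0}--\eqref{R2} for every $n\ge1$.
\end{theorem}

\begin{proof}
Take $P=P_n$, and let $(Q,\kappa)$ be $(P_{n-1},-2)$ or $(Q_n,2)$. As $Q$ is monic
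of degree $n-1$, the residues $\mu_j$ of $Q/P$ sum to $1$. So Lemma~\ref{L2}
applies, and \eqref{grid} says that
\[
\kappa\{P(x),Q(y)\}=Q(x)Q(y)-\frac{P(x)Q(y)-P(y)Q(x)}{x-y}
\]
at all $n^2$ points $(x_j,x_k)$. Both sides are polynomials of degree less than $n$
in each variable, so they are equal. This proves \eqref{R1} and \eqref{R2}.

The lemma also gives $\{P_n(x),P_n(y)\}=0$. The rest of \eqref{R0} is the same
statement for the two principal blocks of $J$ obtained by deleting the last or the
first index. Their entries obey \eqref{toda}, and their characteristic polynomials
are $P_{n-1}$ and $Q_n$.
\end{proof}

\section{The Symplectic Form and Poisson Brackets for OPUC}\label{s4}

We turn to \eqref{C0} and \eqref{C1}, using the circle case of Section~\ref{s2}
with the variable named $z$. By \eqref{szego} and \eqref{para}, the polynomials
$\Phi_k$, $P_n$, $Q_n$ are monic, and
\begin{equation}\label{zero}
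\Phi_k^*(0)=1,\qquad \Phi_{k+1}(0)=-\bar\alpha_k,\qquad Q_n(0)=-P_n(0)=\bar\beta.
\end{equation}

Let $M\subset\mathbb D^{n-1}$ be the set where no $\alpha_k$ vanishes and
$\Phi_1,\dots,\Phi_{n-1},P_n$ have simple zeros. On $M$ these polynomials are
regular, and by reflection so are the $\Phi_k^*$. The discriminants are polynomials
in the $\alpha_j,\bar\alpha_j$. None vanishes identically, since
$\Phi_k=z^k-\bar\alpha_{k-1}$ and $P_n=z^n-\bar\beta$ when the preceding parameters
are zero. Thus $M$ is open and dense, and by continuity it suffices to work there.
From \eqref{AL} we get $\{\log\bar\alpha_k,\log\rho_l^2\}=-i\delta_{kl}$, so
\begin{equation}\label{omC}
\omega=i\sum_{k=0}^{n-2}d\log\bar\alpha_k\wedge d\log\rho_k^2.
\end{equation}

The vectors $(\Phi_k,\Phi_k^*)$ and $(\Psi_k,-\Psi_k^*)$ obey the same recursion,
whose matrix has determinant $z\rho_k^2$. Hence the Wronskian identity is
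\begin{equation}\label{WC}
\Psi_k\Phi_k^*+\Phi_k\Psi_k^*=2z^k\rho_0^2\cdots\rho_{k-1}^2,
\end{equation}
and, by \eqref{para},
\begin{equation}\label{WP}
Q_n\Phi_{n-1}^*+P_n\Psi_{n-1}^*=2z^n\rho_0^2\cdots\rho_{n-2}^2.
\end{equation}
With \eqref{zero}, these show that $\Phi_k^*$ shares no zero with $z\Phi_k$, hence
none with $\Phi_{k+1}$, and that $P_n$ shares none with $Q_n\Phi_{n-1}^*$. So all
the forms below are defined.

\begin{proposition}\label{PC}
For OPUC, $\omega=2i[\Phi_{n-1},\Phi_{n-1}^*]=-2i[P_n,Q_n]$.
\end{proposition}

\begin{proof}
Since $\Phi_{k+1}\equiv z\Phi_k$ modulo $\Phi_k^*$, two uses of Lemma~\ref{L1} give
\begin{equation}\label{step}
[\Phi_{k+1},\Phi_k^*]=[\Phi_k^*,\Phi_{k+1}]=[\Phi_k^*,z\Phi_k]=[\Phi_k,\Phi_k^*].
\end{equation}
By \eqref{szego}, $\Phi_{k+1}^*=\rho_k^2\Phi_k^*-\alpha_k\Phi_{k+1}$, and by
\eqref{zero} the zeros of $\Phi_{k+1}$ have product $\pm\bar\alpha_k$. Therefore
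\[
[\Phi_{k+1},\Phi_{k+1}^*]=[\Phi_{k+1},\rho_k^2\Phi_k^*]
=\tfrac12\,d\log\bar\alpha_k\wedge d\log\rho_k^2+[\Phi_k,\Phi_k^*].
\]
Since $[\Phi_0,\Phi_0^*]=0$, summing over $k$ gives the first equality.

For $k=n-1$, the chain \eqref{step} is valid with $P_n$ in place of $\Phi_{k+1}$.
The zeros of $P_n$ have the constant product $\pm\bar\beta$, so \eqref{WP} yields
\[
[P_n,Q_n]+[\Phi_{n-1},\Phi_{n-1}^*]=[P_n,Q_n\Phi_{n-1}^*]
=[P_n,2z^n\rho_0^2\cdots\rho_{n-2}^2]=0.\qedhere
\]
\end{proof}

\begin{theorem}[Cantero--Simon]\label{TC}
The paraorthogonal polynomials satisfy \eqref{C0} and \eqref{C1} for every $n\ge1$
and every $\beta$ with $|\beta|=1$.
\end{theorem}

\begin{proof}
Take $(P,Q,\kappa)=(P_n,Q_n,-2i)$, and let $z_j$ be the zeros of $P$. The function
$Q/(2zP)$ has residue $\mu_j$ at $z_j$ and residue $-\frac12$ at $0$, and is
asymptotic to $1/(2z)$ at infinity. Hence $\sum_j\mu_j=1$, and Lemma~\ref{L2}
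applies.

By \eqref{grid}, with $\tau(z)=2z$, the two sides of \eqref{C1} agree at every
point $(z_j,z_k)$. The left side has degree less than $n$ in each variable, because
$P$ and $Q$ are monic. So does the right side: it is symmetric in $z$ and $w$, has
degree at most $n$ in $z$, and its coefficient of $z^n$ is
$Q(w)-P(w)-(Q(w)-P(w))=0$. This proves \eqref{C1}.

The lemma also gives $\{P_n(z),P_n(w)\}=0$. Changing the signs of $\beta$ and of
all the $\alpha_j$ preserves \eqref{AL} and turns $P_n$ into $Q_n$, which completes
the proof of \eqref{C0}.
\end{proof}

\section{Application: Poisson Brackets of Spectral Data}\label{s5}

The brackets of eigenvalues and spectral weights, which \cite{CS} deduces from the
main theorem, have already appeared in Lemma~\ref{L2}. To recognize them, recall
that the spectral measure $\mu$ of the Jacobi or CMV matrix, for the first basis
vector, satisfies
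\[
\frac{Q_n(x)}{P_n(x)}=\int\frac{d\mu(\lambda)}{x-\lambda}\quad\text{(OPRL)},\qquad
\frac{Q_n(z)}{P_n(z)}=\int\frac{z+\zeta}{z-\zeta}\,d\mu(\zeta)\quad\text{(OPUC)}.
\]
The first formula is Cramer's rule. The second is the limit $\alpha_{n-1}\to\beta$
of the formula for the Carath\'eodory function in \cite[Section~3.2]{OPUC}.
Comparing residues shows that the $\mu_j$ attached to $(P_n,Q_n)$ are the masses of
$\mu$. On the line $\kappa t_j=2x_j$, and on the circle $\kappa t_j=\theta_j$, where
$z_j=e^{i\theta_j}$. Thus \eqref{fund}, extended by continuity in the circle case,
gives the known relations (see \cite{Mos,KN,CS})
\begin{alignat*}{2}
\{x_j,x_k\}&=0,\qquad&\{x_j,\mu_k\}&=\tfrac12(\delta_{jk}-\mu_j)\mu_k,\\
\{\theta_j,\theta_k\}&=0,\qquad&\{\theta_j,\mu_k\}&=(\delta_{jk}-\mu_j)\mu_k.
\end{alignat*}

\end{document}
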